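\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\CTExt}{\operatorname{CTExt}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Norm}{\mathrm{N}}
\newcommand{\act}{\mathbin{\triangleright}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Central extensions of braces via modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lebed and Vendramin classified the central extensions of a brace, or
equivalently of a linear cycle set, by a second cohomology group. This note
gives a short self-contained proof of their theorem. A central extension is the
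same thing as an extension of modules, and the cocycle identities are the module
axioms read in coordinates. The classification of cycle-type extensions and the
existence of the underlying bicomplex are recovered from the same viewpoint.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Two group laws $+$ and $\circ$ on a set $A$, the first one commutative, form a
\emph{(left) brace} when $a\circ(b+c)+a=a\circ b+a\circ c$ for all $a,b,c\in A$.
The notion is due to Rump~\cite{Rump}, and this formulation to Ced\'o, Jespers,
and Okni\'nski~\cite{CJO}. Braces govern the involutive non-degenerate
set-theoretic solutions of the Yang--Baxter equation, and extensions are one of
the main tools for constructing them.

Rump also showed that the operation $a\cdot b=a^{-1}\circ(a+b)$ identifies braces
with \emph{linear cycle sets} (LCS). These are abelian groups $(A,+)$ with a
binary operation such that every map $b\mapsto a\cdot b$ is an automorphism of
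$(A,+)$, and
\begin{equation}\label{E:LCS}
(a+b)\cdot c=(a\cdot b)\cdot(a\cdot c).
\end{equation}
The cycle set identity $(a\cdot b)\cdot(a\cdot c)=(b\cdot a)\cdot(b\cdot c)$ is
often included in the definition. It follows from~\eqref{E:LCS} and
$a+b=b+a$.

Lebed and Vendramin~\cite{LV} attached cohomology groups to a LCS $A$ and an
abelian group $\Gamma$. Their main result, \cite[Theorem~5.8]{LV}, is a bijection
\[
\Ext(A,\Gamma)\longleftrightarrow H^2_{\Norm}(A;\Gamma)
\]
between the classes of central extensions of $A$ by $\Gamma$ and the second
normalized cohomology group. They begin with the additively split case, where
separate calculations establish the cocycle identities, the comparison with a
twisted product, the effect of changing the section, and the criterion for
equivalence. They then construct a bicomplex, and deduce the general theorem from
further lemmas, two of whose proofs are omitted as more technical analogues of
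the earlier ones.

Those calculations have to cope with the non-linearity of~\eqref{E:LCS}, whose
right-hand side contains $a$ twice. Our proof removes this feature before any
section is chosen. In a central extension, the product $x\cdot y$ sees only the
image of $x$ in $A$, so the extension is just a module over $A$
(Section~\ref{S:Mod}). In a module axiom, each module variable occurs once on
each side. The cocycle identities can therefore be read off the axioms, and a
single reading serves for both directions of the correspondence
(Section~\ref{S:Ext}). These two sections contain the whole proof. They use no
outside result, no bicomplex, and no preliminary special case. The split case
becomes a corollary (Section~\ref{S:CT}). Section~\ref{S:Bi}, which is not needed
for the classification, explains the bicomplex in terms of modules.

The ingredients have a history. Describing an extension through a section is
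Schreier's method~\cite{Schreier}, and our twisted product is the module form of
the one in~\cite[Lemma~5.2]{LV}. Ben David and Ginosar~\cite{BDG} lifted
bijective $1$-cocycles along extensions of modules.
Bachiller~\cite[Theorem~2.1]{BachillerP3} used this approach to reconstruct a
brace from its quotient by the socle, and our Lemma~\ref{L:Mod} is the variant of
his statement for a central kernel. What we add is the use of this lemma to
shorten the cohomological classification. Wider classes of extensions were
classified by Bachiller~\cite{BachillerExt}, by Guccione, Guccione, and
Valqui~\cite{GGV}, whose complex contains that of~\cite{LV} as a special case,
and, for skew braces, by Nishant and Yadav~\cite{NY}. Recently
Letourmy~\cite{Letourmy} classified extensions of skew braces by a group
$\Ext^2$ over a smash product algebra. We do not aim at this generality: our
simplification relies on the kernel acting trivially on the extension.

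\section{Central extensions vs.\ module extensions}\label{S:Mod}

Fix a LCS $A$ and an abelian group $\Gamma$. Every extension below is an exact
sequence of abelian groups
\begin{equation}\label{E:Seq}
0\to\Gamma\to E\overset{\pi}{\to}A\to0
\end{equation}
with some extra structure on $E$. We regard $\Gamma$ as a subgroup of $E$. An
\emph{equivalence} of extensions is a structure-preserving isomorphism $E\to E'$
which is the identity on $\Gamma$ and commutes with the projections to $A$.

\begin{defn}[\cite{LV}]
The sequence~\eqref{E:Seq} is a \emph{central extension} if $E$ is a LCS, and
\[
\pi(x\cdot y)=\pi(x)\cdot\pi(y),\qquad x\cdot\gamma=\gamma,\qquad
\gamma\cdot y=y
\]
for all $x,y\in E$ and $\gamma\in\Gamma$. We write $\Ext(A,\Gamma)$ for the set
of their equivalence classes.
\end{defn}

In brace language, the last two conditions say that
$x\circ\gamma=\gamma\circ x=x+\gamma$.

\begin{defn}
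An \emph{$A$-module} is an abelian group $M$ with automorphisms
$m\mapsto a\act m$, one for each $a\in A$, such that
\begin{equation}\label{E:Mod}
(a+b)\act m=(a\cdot b)\act(a\act m).
\end{equation}
The sequence~\eqref{E:Seq} is a \emph{module extension} if $E$ is an $A$-module,
and
\[
\pi(a\act y)=a\cdot\pi(y),\qquad a\act\gamma=\gamma
\]
for all $a\in A$, $y\in E$, and $\gamma\in\Gamma$.
\end{defn}

Taking $a=b=0$ in~\eqref{E:Mod} gives $0\act m=0\act(0\act m)$, so $0\act m=m$ in
every module. By~\eqref{E:LCS}, $A$ itself is a module with $a\act b=a\cdot b$;
in particular $0\cdot b=b$.

\begin{lem}\label{L:Mod}
The formula
\begin{equation}\label{E:Dict}
x\cdot y=\pi(x)\act y
\end{equation}
identifies central extensions with module extensions. The two notions of
equivalence agree.
\end{lem}

\begin{proof}
In a central extension one has
\[
(\gamma+x)\cdot y=(\gamma\cdot x)\cdot(\gamma\cdot y)=x\cdot y,
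\]
so~\eqref{E:Dict} determines an operation $\act$. Conversely, any operation
$\act$ determines an operation $\cdot$ on $E$.

Under~\eqref{E:Dict}, the left translations of $E$ are the maps $a\act-$, and the
conditions $\pi(x\cdot y)=\pi(x)\cdot\pi(y)$ and $x\cdot\gamma=\gamma$ become the
two conditions defining a module extension. Given the first of these,
axiom~\eqref{E:LCS} for $E$ becomes~\eqref{E:Mod}. The remaining condition
$\gamma\cdot y=y$ becomes $0\act y=y$, which holds in every module. Finally,
by~\eqref{E:Dict}, a map commuting with the projections preserves $\cdot$ exactly
when it preserves~$\act$.
\end{proof}

\section{Module extensions vs.\ $2$-cocycles}\label{S:Ext}

We recall the group $H^2_{\Norm}(A;\Gamma)$ in the explicit form given
in~\cite[Section~5]{LV}. Call a map \emph{normalized} if it vanishes whenever one
of its arguments is $0$. The group $Z^2_{\Norm}$ of \emph{normalized
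$2$-cocycles} consists of the pairs $\omega=(f,g)$ of normalized maps
$A\times A\to\Gamma$ such that
\begin{align}
g(a,b)&=g(b,a),\label{E:Z1}\\
g(a,b)+g(a+b,c)&=g(b,c)+g(a,b+c),\label{E:Z2}\\
g(b,c)+f(a,b+c)&=f(a,b)+f(a,c)+g(a\cdot b,a\cdot c),\label{E:Z3}\\
f(a+b,c)&=f(a,c)+f(a\cdot b,a\cdot c).\label{E:Z4}
\end{align}
The group $B^2_{\Norm}$ of \emph{normalized $2$-coboundaries} consists of the
pairs $\partial\theta$ given by
\[
\partial\theta(a,b)=\bigl(\theta(a\cdot b)-\theta(b),\;
\theta(a+b)-\theta(a)-\theta(b)\bigr),
\]
where $\theta\colon A\to\Gamma$ is normalized. Then
$H^2_{\Norm}(A;\Gamma)=Z^2_{\Norm}/B^2_{\Norm}$. The inclusion
$B^2_{\Norm}\subseteq Z^2_{\Norm}$ will come out of the proof.

For any pair $\omega=(f,g)$ of normalized maps, let $E_\omega$ be the set
$\Gamma\times A$ with the operations
\begin{equation}\label{E:Twist}
\begin{aligned}
(\gamma,a)+(\delta,b)&=(\gamma+\delta+g(a,b),\,a+b),\\
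a\act(\delta,b)&=(\delta+f(a,b),\,a\cdot b).
\end{aligned}
\end{equation}

\begin{lem}\label{L:Twist}
$E_\omega$ is an $A$-module if and only if $\omega\in Z^2_{\Norm}$.
\end{lem}

\begin{proof}
Whatever $\omega$ is, the element $(0,0)$ is neutral, and the maps $x+-$ and
$a\act-$ are bijective, since they permute $A$ and shift each fibre by a
constant. So $E_\omega$ is a module exactly when the four axioms in the left
column hold:
\[
\begin{array}{r@{\;=\;}l@{\qquad}c}
x+y&y+x&\eqref{E:Z1}\\
(x+y)+z&x+(y+z)&\eqref{E:Z2}\\
a\act(y+z)&a\act y+a\act z&\eqref{E:Z3}\\
(a+b)\act z&(a\cdot b)\act(a\act z)&\eqref{E:Z4}
\end{array}
\]
Let $x,y,z$ lie over $a,b,c$. In each row the $A$-coordinates of the two sides
agree, because $A$ is a module. By~\eqref{E:Twist}, the $\Gamma$-coordinate of a
side is the sum of the $\Gamma$-coordinates of its inputs, plus one value of $g$
for each addition in $E_\omega$ and one value of $f$ for each action. The inputs
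occur once on each side, and cancel. What remains is, term by term, the identity
named in the right column.
\end{proof}

For $\omega\in Z^2_{\Norm}$, the inclusion $\gamma\mapsto(\gamma,0)$ and the
projection to $A$ make $E_\omega$ a module extension, since $g(0,0)=f(a,0)=0$.

Now let $E$ be any module extension. By a \emph{section} we mean a map
$s\colon A\to E$ with $\pi s=\Id$ and $s(0)=0$. Define $\omega_s=(f,g)$ by
\begin{equation}\label{E:Section}
f(a,b)=a\act s(b)-s(a\cdot b),\qquad g(a,b)=s(a)+s(b)-s(a+b).
\end{equation}
These maps take values in $\ker\pi=\Gamma$. They are normalized, since $s(0)=0$
and $0\in A$ acts as the identity. As $a\act s(b)=s(a)\cdot s(b)$, they are
precisely the maps attached to $s$ in~\cite[Lemma~5.6]{LV}.

\begin{lem}\label{L:Section}
The pair $\omega_s$ lies in $Z^2_{\Norm}$, and $E$ is equivalent to
$E_{\omega_s}$. As $s$ varies, $\omega_s$ runs through one full coset of
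$B^2_{\Norm}$.
\end{lem}

\begin{proof}
By~\eqref{E:Section}, the bijection $E_{\omega_s}\to E$,
$(\gamma,a)\mapsto\gamma+s(a)$, carries the operations~\eqref{E:Twist} to those
of $E$. So $E_{\omega_s}$ is a module, $\omega_s$ is a cocycle by
Lemma~\ref{L:Twist}, and the bijection is an equivalence. The sections of $E$ are
the maps $s-\theta$ with $\theta\colon A\to\Gamma$ normalized. Since
formulas~\eqref{E:Section} are additive in $s$ and $a\act\theta(b)=\theta(b)$,
one has $\omega_{s-\theta}=\omega_s+\partial\theta$.
\end{proof}

Applied to $E_{(0,0)}$, the lemma shows that $B^2_{\Norm}\subseteq Z^2_{\Norm}$.
We can now prove the classification theorem.

\begin{thm}[{\cite[Theorem~5.8]{LV}}]\label{T:Main}
For every linear cycle set $A$ and every abelian group $\Gamma$, the assignment
$E\mapsto[\omega_s]$ is a bijection
\[
\Ext(A,\Gamma)\longrightarrow H^2_{\Norm}(A;\Gamma).
\]
\end{thm}

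\begin{proof}
By Lemma~\ref{L:Mod} we may work with module extensions. The class $[\omega_s]$
does not depend on $s$, by Lemma~\ref{L:Section}. An equivalence takes $s$ to a
section with the same cocycle, so the map is well defined. If two extensions give
the same class $[\omega]$, then by Lemma~\ref{L:Section} each has a section with
cocycle exactly $\omega$, and so both are equivalent to $E_\omega$. Finally,
every $\omega\in Z^2_{\Norm}$ is the cocycle of the section $a\mapsto(0,a)$ of
$E_\omega$.
\end{proof}

\section{Cycle-type extensions}\label{S:CT}

A central extension is of \emph{cycle type} if it has an additive section. The
classes of such extensions form a subset $\CTExt(A,\Gamma)$ of $\Ext(A,\Gamma)$.
A \emph{reduced $2$-cocycle} is a map $f\colon A\times A\to\Gamma$ which is
additive in its second argument and satisfies~\eqref{E:Z4}. The group
$RH^2(A;\Gamma)$ is the quotient of the group of these maps by the
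\emph{reduced $2$-coboundaries} $\theta(a\cdot b)-\theta(b)$, with $\theta$
additive.

\begin{thm}[{\cite[Theorem~3.11]{LV}}]
The bijection of Theorem~\ref{T:Main} restricts to a bijection
$\CTExt(A,\Gamma)\to RH^2(A;\Gamma)$.
\end{thm}

\begin{proof}
A reduced cocycle is normalized: $f(a,0)=0$ by additivity, and $f(0,c)=0$
by~\eqref{E:Z4} with $a=b=0$. Hence the reduced cocycles are the maps $f$ with
$(f,0)\in Z^2_{\Norm}$. A section $s$ is additive exactly when $\omega_s$ has the
form $(f,0)$. So, by Lemma~\ref{L:Section}, the cycle-type extensions correspond
to the classes containing such a pair. Two such pairs differ by $\partial\theta$
exactly when $\theta$ is additive and their first components differ by the
reduced coboundary of $\theta$.
\end{proof}

\section{Full linear cycle set cohomology revisited}\label{S:Bi}

Let $G=(A,\circ)$ be the multiplicative group of the brace $A$. Since
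$a+b=a\circ(a\cdot b)$, and $c=a\cdot b$ runs through $A$ together with $b$,
axiom~\eqref{E:Mod} says that
\[
(a\circ c)\act m=c\act(a\act m).
\]
Thus $A$-modules are ordinary right $G$-modules. Lemma~\ref{L:Mod} and
Theorem~\ref{T:Main} then identify $H^2_{\Norm}(A;\Gamma)$ with
$\Ext^1_{\Z[G]}(A,\Gamma)$, where $G$ acts trivially on $\Gamma$.

The same remark accounts for the bicomplex of~\cite{LV}. For $j\geqslant1$, let
$M_j=\Z[A^j]$, with $a\act-$ acting on all entries of a tuple. Let
$d\colon M_j\to M_{j-1}$, $j\geqslant2$, be the bar differential of the group
$(A,+)$ with trivial coefficients:
\begin{align*}
d(b_1,\dots,b_j)={}&(b_2,\dots,b_j)
+\sum_{k=1}^{j-1}(-1)^k(b_1,\dots,b_k+b_{k+1},\dots,b_j)\\
&+(-1)^j(b_1,\dots,b_{j-1}).
\end{align*}
On the groups $\Z[A^{i+j}]=\Z[A^i]\otimes M_j$, the differentials of~\cite{LV}
are $\partial^v=-\Id\otimes d$ and, for $i\geqslant1$,
\begin{align*}
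\partial^h\bigl((a_1,\dots,a_i)\otimes m\bigr)={}&
(a_1\cdot a_2,\dots,a_1\cdot a_i)\otimes(a_1\act m)\\
&+\sum_{k=1}^{i-1}(-1)^k(a_1,\dots,a_k+a_{k+1},\dots,a_i)\otimes m\\
&+(-1)^i(a_1,\dots,a_{i-1})\otimes m.
\end{align*}
Denote by $\ast$ the signed shuffle product, and by $S_j\subseteq M_j$ the span
of the products $v\ast w$ with $v\in M_p$, $w\in M_{j-p}$, and $0<p<j$. A tuple
is \emph{degenerate} if one of its entries is $0$.

We use two classical facts. First, the bar differential of a group with
coefficients in a module squares to zero, is natural in the module, and preserves
the span of the tuples containing the neutral element~\cite{Brown}. Second, for
an abelian group one has the Leibniz rule of Eilenberg and Mac Lane~\cite{EM},
\begin{equation}\label{E:Leibniz}
d(v\ast w)=dv\ast w+(-1)^p\,v\ast dw,\qquad v\in M_p,
\end{equation}
where $d=0$ on $M_1$.

\begin{pro}[{\cite[Theorem~4.1]{LV}}]
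The maps $\partial^h$ and $\partial^v$ square to zero and commute. They preserve
the subgroups $\Z[A^i]\otimes S_j$, and the subgroups spanned by the degenerate
tuples.
\end{pro}

\begin{proof}
Change coordinates on $A^i$ by the bijection
$(a_1,\dots,a_i)\mapsto(u_1,\dots,u_i)$ with
\[
u_1\circ\dots\circ u_k=a_1+\dots+a_k,\qquad 1\leqslant k\leqslant i.
\]
Note that $u_k=0$ if and only if $a_k=0$. The first term of $\partial^h$ has
partial sums
\[
a_1\cdot(a_2+\dots+a_k)=a_1^{-1}\circ(a_1+\dots+a_k)=u_2\circ\dots\circ u_k,
\]
so it becomes $(u_2,\dots,u_i)\otimes(u_1\act m)$. Each later term deletes one
partial sum, and hence the corresponding partial product: it merges $u_k,u_{k+1}$
into $u_k\circ u_{k+1}$, or drops $u_i$. Therefore $\partial^h$ is the bar
differential of $G$ with coefficients in $M_j$.

Since $G$ acts on $(A,+)$ by automorphisms, $(M_\bullet,d)$ is a complex of
$G$-modules. This gives the first assertion. The groups $S_j$ are $G$-submodules,
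and they form a subcomplex by~\eqref{E:Leibniz}. The degenerate tuples of
$M_\bullet$ also span a subcomplex of $G$-submodules, and $\partial^h$ preserves
the span of the tuples with some $u_k=0$. This gives the second assertion.
\end{proof}

The chain and cochain bicomplexes with coefficients in $\Gamma$ are obtained by
applying $\Gamma\otimes-$ and $\Hom(-,\Gamma)$ to this bicomplex and to its
quotients.

\end{document}
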